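\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\reg}{X_{\rm reg}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sch}{Schr\"odinger}
\newcommand{\Proof}{\noindent{\em Proof.}\ }
\newcommand{\QED}{\quad Q.E.D.\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\Large\bf Quasi-Exactly Solvable \sch{} Operators\\ on Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

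\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, the form of the potentials $V$ for which
$-\De+V$ preserves a space of polynomials of bounded degree, or of bounded
weighted degree, after a change of variables and a gauge transformation. No
symmetry, genericity or normalizability is assumed. Every such potential is
either an elliptic Calogero--Moser potential, or the sum of a rational or
trigonometric one and an external field. The external field is derived from a
polynomial of degree at most four and from exponentials in mutually orthogonal
directions. In particular, a polynomial potential of this kind has degree at
most six.
\end{abstract}

\section{Introduction}

A \sch{} operator is called quasi-exactly solvable (QES) when it leaves
invariant an explicit finite-dimensional space of functions, so that part of
its spectral problem reduces to linear algebra. The standard source of examples,
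\cite{Tu88}, \cite{ST89}, is a Lie algebra of first-order operators $T^a$
preserving a space of polynomials. Any combination
\begin{equation}\label{quad}
\sum_{a,b}c_{ab}T^aT^b+\sum_a c_aT^a+c_0
\end{equation}
preserves the same space. One then tries to bring it to the form $-\De+V$ by a
change of variables and a gauge transformation. On the line this can always be
done, and the resulting potentials are well understood, \cite{GKO93}. Finkel,
Gonz\'alez-L\'opez and Rodr\'\i guez classified the Lie superalgebras which
play the same role for two-component wave functions on the line, \cite{FGR}.

In several variables, knowing the algebra is only a first step. The
coefficients of \eqref{quad} must satisfy nonlinear closure conditions, which
are described in \cite{FGR} as apparently out of reach in general. The known
solutions often live on curved spaces, \cite{GKO94}. To describe particles in
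ordinary space, the symbol of \eqref{quad} must also be flat. The basic question
is therefore which potentials on $\RR^d$ are QES.

Turbiner conjectured that in the plane they all admit separation of variables,
\cite{Tu94}. Milson disproved this, and proved it for imprimitive algebras under
a compactness assumption, \cite{Mi98}. His main tool is a tiling theorem, which
presents a flat Lie-algebraic domain as a quotient of the plane,
\cite{Mi95}. Fortin Boisvert obtained three-dimensional versions under further
conditions on the metric, \cite{FB}. Meanwhile many non-separable examples were
found among the systems of Calogero--Moser, Olshanetsky--Perelomov and
Inozemtsev type, \cite{RT}, \cite{MRT}, \cite{HS}, \cite{GGR00}, \cite{GGR01},
\cite{Tak}, \cite{SoT}. The classification results known to us are partial.
Tanaka assumes permutation symmetry and uses symmetric polynomials as
coordinates, \cite{Tan}. Sokolov treats certain flat operators in two variables,
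\cite{So}. Bakry, Orevkov and Zani classify the planar models having a complete
system of orthogonal polynomial eigenfunctions, \cite{BOZ}.

Our goal is to show that the Calogero--Moser structure of these examples is
forced, in all dimensions. This gives a replacement for Turbiner's conjecture.
The result covers the hidden algebra $\mathfrak{gl}_{d+1}$, its weighted
analogues, and the algebras acting on Grassmannians and quadrics. The closure
conditions are never written out. We continue the change of variables to all of
$\CC^d$ and read off the potential from its singularities and growth.

Section~2 contains the definitions and the classification theorem. In Section~3
we study the locus where the symbol degenerates. Section~4 is devoted to
analytic continuation. In Section~5 we construct the reflection group and find
the singular part of the potential. The external field is determined in
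Section~6, which ends with a table of examples.

\section{Quasi-exactly solvable operators}

Let $X$ be a weighted projective space (with well-formed weights) or a flag
variety of Picard number one. We assume that $X$ has dimension $d$ and is
defined over $\RR$. The following standard properties will be used. The variety
$X$ is normal, and its smooth locus $\reg$ is simply connected. The homogeneous
coordinate ring $R=\bigoplus R_n$, where $R_n=H^0(X,\cO(n))$, is factorial.
Every nonzero effective divisor is the zero set of a homogeneous element of $R$,
and has affine complement. Every vector field on $\reg$ lifts to a
degree-preserving derivation of $R$.

Let $H=-\De+V$, with $V$ real and analytic on a connected open set
$U\subset\RR^d$. We say that $H$ is {\em QES on $X$} if there are an analytic
local diffeomorphism $\ph:U\to\reg(\RR)$ and a real gauge factor $\mu$ with the
following property: in the coordinates $\ph$, the operator $\mu^{-1}H\mu$ is the
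restriction of a differential operator on $\cO(n)$ whose coefficients are regular
on $\reg$. Such an operator preserves the finite-dimensional space $R_n$.

\smallskip
\noindent{\em Remark.} The definition includes all combinations \eqref{quad} of
the lifted vector fields of $X$ which are equivalent to $-\De+V$. It also
includes every $H$ such that $\mu^{-1}H\mu$ preserves $R_n$, provided that $R_n$
separates $2$-jets outside codimension two. Indeed, the coefficients of the
operator are then recovered from its action on $R_n$ by Cramer's rule. For
$X=\PP^d$, this means every $H$ preserving the polynomials of degree at most $n$
in some coordinates $y_1,\dots,y_d$ and some gauge, for a single $n\ge2$. For
$X=\PP(1,a_1,\dots,a_d)$ the same holds with the weighted degree and $n$ large.
\smallskip

We extend the Euclidean product bilinearly to $\CC^d$, write $\la^2=\la\cdot\la$,
and reserve $|z|$ for the Hermitian norm. A {\em mirror system} is a locally
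finite, possibly empty, family $\cM$ of hyperplanes
$$
M=\{\ell_M=0\}\subset\CC^d\,,\qquad \ell_M(x)=n_M\cdot x-c_M\,,\quad c_M\in\CC\,,
$$
which is stable under the group $W$ generated by the orthogonal reflections in
its members, and whose unit normals $n_M$ are real and finite in number. The
normals thus form a root system, not necessarily crystallographic or
irreducible.

\begin{thm}\label{main}
Let $H=-\De+V$ be QES on $X$. Then $\ph$ extends to a holomorphic map
$\CC^d\to X$, invariant under the group $W$ of a mirror system $\cM$. There are
$W$-invariant constants $\gamma_M$ such that one of the following holds.

{\rm i)} The translations in $W$ form a lattice $\Lambda$ of rank $2d$, the map
$\ph$ identifies $X$ with $\CC^d/W$, and
\begin{equation}\label{ell}
V=\sum_{M\in\cM/\Lambda}\gamma_M\,\wp\big(\ell_M(x);\,n_M\cdot\Lambda\big)+c\,.
\end{equation}

{\rm ii)} Each class of parallel mirrors is a single hyperplane or an arithmetic
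progression, and
\begin{equation}\label{deg}
V=\sum_{M\in\cM}\frac{\gamma_M}{\ell_M(x)^2}+(\nabla w)^2+a\,\De w+b\cdot\nabla w+c\,.
\end{equation}
Here $a,c$ are constants, $b$ is a constant vector, and $w$ is a real
$W$-invariant function. In suitable Cartesian coordinates,
\begin{equation}\label{w}
w=\sum_{i=1}^k\big(A_ie^{\la_ix_i}+B_ie^{-\la_ix_i}\big)+p(x_{k+1},\dots,x_d)\,,
\end{equation}
where $0\le k\le d$, each $\la_i$ is real or purely imaginary and nonzero, and
$p$ is a polynomial of degree at most four.
\end{thm}

The progressions in \eqref{deg} sum to the familiar inverse squares of
trigonometric or hyperbolic sines. If $V$ is rational, it has finitely many polar
hyperplanes, and the exponentials in \eqref{w} must be absent, since their
squares cannot cancel in \eqref{deg}. We thus have:

\begin{cor}
A rational potential which is QES on $X$ is the sum of a rational
Calogero--Moser potential and a polynomial of degree at most six.
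\end{cor}

\section{The degeneracy locus}

Write $\Ga(f,h)=\nabla f\cdot\nabla h$. Up to sign this is the symbol of $H$, so
it comes from a regular section $g$ of $S^2T\reg$. The determinant of $g$ is a
section of $K_X^{-2}$, and factors in $R$ as
$$
\det g=\prod_i t_i^{m_i}\,,\qquad D_i=\{t_i=0\}\,,\quad d_i=\deg t_i\,,
$$
with distinct irreducible $t_i$. In local computations $t_i$ also denotes a
local equation of $D_i$. Off these divisors, $g$ is the inverse of a flat
holomorphic metric. A {\em flat chart} is a local isometry defined on an open
subset of $\CC^d$.

The following lemma extends the trapping theorems of \cite{Mi95} and \cite{FB}.

\begin{lemma}\label{trap}
Let $g$ be a holomorphic cometric on a complex manifold, nondegenerate and flat
on a dense open set. Let $t$ be a reduced local equation of a component $D$ of
$\{\det g=0\}$. Then $\Ga(t,f)$ vanishes on $D$ for every holomorphic $f$.
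\end{lemma}

\Proof Suppose not. Near a general point $p_0\in D$, choose a $1$-form $\alpha$
with $g(\alpha,dt)\ne0$. For $p\in D$, let $\gamma_p(s)$ be the projection of the
trajectory of the Hamiltonian $\frac12g$ starting at $\alpha(p)$. Then
$(p,s)\mapsto\gamma_p(s)$ is a local biholomorphism at $(p_0,0)$. Take a small
$s_0>0$ and let $\psi$ be the exponential map at $\gamma_{p_0}(s_0)$. This is a
flat chart near the origin. Since the Hamiltonian flow is holomorphic, $\psi$ is
holomorphic near the whole segment corresponding to $\gamma_{p_0}([0,s_0])$.

Geodesics are straight lines in a flat chart, so
$\gamma_p(s)=\psi(z(p)+sv(p))$ for $s$ near $s_0$. By continuation this holds
down to $s=0$. Hence $d\psi$ is invertible at $z(p_0)$. The identity
$g\circ\psi=d\psi\,d\psi^t$ also persists, so $g$ is nondegenerate at $p_0$, a
contradiction.\QED

\begin{lemma}\label{types}
The operator $\De$ has regular coefficients on $\reg$. Each $D_i$ is of one of
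two types.

{\rm i)} $\Ga(t_i,t_i)/t_i$ does not vanish identically on $D_i$. Then $m_i=1$.
Near a general point of $D_i$, the cometric is nondegenerate on the double cover
$t_i=s^2$, and the deck transformation is a reflection.

{\rm ii)} $\Ga(t_i,t_i)$ is divisible by $t_i^2$. Then $m_i\ge2$, and
$\De t_i$ is divisible by $t_i$.
\end{lemma}

\Proof In local coordinates,
$\De f=\partial_j(g^{jk}\partial_kf)-\frac12\Ga(\log\det g,f)$, which is regular
by Lemma~\ref{trap}. Use $t_i$ as one of the coordinates. Then ii) follows at
once from this formula and Lemma~\ref{trap}. In case i), the cometric is
holomorphic on the double cover, and $\Ga(s,s)\ne0$ on $s=0$. By
Lemma~\ref{trap} it cannot degenerate there. The deck transformation is an
isometric involution fixing a hypersurface, hence a reflection.\QED

We call the divisors of type i) {\em walls}, and denote by $D_\infty$ the union
of those of type ii). Let $\cE$ be the ring of regular functions on
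$X\setminus D_\infty$. By Lemmas~\ref{trap} and~\ref{types}, $\De$ does not
increase the order of a pole along $D_\infty$. Therefore:
\begin{equation}\label{finite}
\text{each $f\in\cE$ lies in a finite-dimensional $\De$-invariant subspace of $\cE$.}
\end{equation}

Let $X^\circ$ be obtained from $\reg\setminus D_\infty$ by deleting the singular
points of the union of the walls, and the points of each wall where
$\Ga(t_i,t_i)/t_i=0$. Its complement in $X\setminus D_\infty$ has codimension at
least two, so holomorphic functions on $X^\circ$ extend to $X\setminus D_\infty$.
Let $Y\to X^\circ$ be the double cover defined by $\sqrt{\det g}$. It is smooth
and carries a nondegenerate flat holomorphic metric. This cover was used by
Soukhanov, \cite{Sou}, in a related setting.

\begin{lemma}\label{gauge}
In a local trivialization of $\cO(n)$, write $\mu=e^\omega$. Then, up to an
additive constant,
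$$
\omega=w+\sum_ic_i\log t_i\,,
$$
where the $c_i$ are constants, $w\in\cE$ is real, and $\xi=\nabla w$ is a regular
vector field on $\reg$. The function $V-\De\omega-(\nabla\omega)^2$ is regular.
Near a general point of a wall $D_i$, lifted to $Y$ and given there by $x_1=0$ in
flat coordinates,
\begin{equation}\label{pole}
V=\gamma_i/x_1^2+\text{holomorphic}\,,\qquad\gamma_i=2c_i(2c_i-1)\,.
\end{equation}
\end{lemma}

\Proof We have
$$
-e^{-\omega}He^{\omega}=\De+2\nabla\omega\cdot\nabla+
\big(\De\omega+(\nabla\omega)^2-V\big)\,.
$$
Since $\De$ is regular, so are $\nabla\omega$ and the last term. Thus $d\omega$
is a closed rational form with poles only on the $D_i$. Let $c_i$ be its
residues. The residue theorem on a general curve gives $\sum c_id_i=-n$, so
$d\omega-\sum c_i\,d\log t_i$ does not depend on the trivialization. It has no
residues, and $\reg$ is simply connected. It is therefore the differential of a
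rational function $w$, which may be taken real.

Each $\nabla\log t_i$ is regular by Lemma~\ref{trap}, and hence so is
$\nabla w$. A pole of $w$ along a wall would produce a pole of $\Ga(w,t_i)$, so
$w\in\cE$. Near a wall, $\omega-2c_i\log x_1$ is holomorphic and even in $x_1$,
which gives \eqref{pole}.\QED

\section{Analytic continuation}

We now use the fact that $g$ is positive definite on $\ph(U)$. We may assume that
$0\in U$. The easier case is the one in which $D_\infty$ is present.

\begin{prop}\label{entire}
If $D_\infty\ne\emptyset$, every element of $\cE$ extends to an entire function
of exponential type on $\CC^d$, and $\ph$ extends to a holomorphic map
$\CC^d\to X\setminus D_\infty$.
\end{prop}

\Proof Let $f\in\cE$ be real. The sum of the squares of its partial derivatives
of order $k$ is the iterated gradient of Bakry and \'Emery:
$$
\sum_{i_1,\dots,i_k}(\partial_{i_1}\cdots\partial_{i_k}f)^2=
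\frac1{2^k}\sum_{a+b+c=k}\frac{(-1)^{b+c}\,k!}{a!\,b!\,c!}\,
\De^a\big(\De^bf\cdot\De^cf\big)\,.
$$
By \eqref{finite}, the right-hand side is $O(C^k)$ at the origin. All the terms
on the left are nonnegative there, so the Taylor series of $f$ defines an entire
function of exponential type. Finally, $X\setminus D_\infty$ is affine with
coordinate ring $\cE$.\QED

When $D_\infty$ is empty we have $\cE=\CC$, and we shall use complete curves
instead of functions.

\begin{lemma}\label{compact}
A compact subgroup of $O(d,\CC)$ normalized by complex conjugation is contained
in $O(d)$.
\end{lemma}

\Proof Its fixed points in the symmetric space $O(d,\CC)/O(d)$ form a nonempty
convex set, stable under conjugation. Conjugation acts as the geodesic symmetry
at the base point, so the base point is fixed.\QED

Assume that $D_\infty=\emptyset$, and let $y_0\in Y$ be a point over $\ph(0)$. It
is a real point, and we identify $T_{y_0}Y$ with $\CC^d$. Let $e\ne0$ be a real
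vector. A general complete intersection of real hypersurfaces of large degree,
passing through $\ph(0)$ with tangent $e$, is a complete curve in $X^\circ$. (For
$d=1$, take $X$ itself.) Let $C$ be the normalization of the component through
$y_0$ of its preimage in $Y$, and let $E$ be the pullback of $TY$ to $C$.

We recall the theorem of Narasimhan and Seshadri, \cite{NS}. A direct sum of
stable bundles of degree zero on a compact Riemann surface has a unique flat
holomorphic connection with relatively compact monodromy, and all its holomorphic
tensors are parallel for this connection.

\begin{lemma}\label{unitary}
The bundle $E$ has a flat holomorphic connection $\nabla^u$, compatible with the
metric and the real structure, whose monodromy at $y_0$ lies in $O(d)$.
\end{lemma}

\Proof The bundle $E$ is self-dual, so it has degree zero. If it were unstable,
its maximal destabilizing subbundle $F$ would be real, by uniqueness. It would
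also be isotropic, because the map $F\to F^*$ must vanish for reasons of slope.
This is impossible, since the metric is positive definite on the real vectors at
$y_0$. Thus $E$ is semistable.

Now let $F$ be the sum of all stable subbundles of degree zero. It is real, so
$F\to F^*$ is an isomorphism at $y_0$. Since $\deg F=0$, it is an isomorphism
everywhere, and $E=F\oplus F^\perp$. The semistable bundle $F^\perp$ contains no
stable subbundle of degree zero, so it vanishes. The theorem of Narasimhan and
Seshadri now applies. By uniqueness its connection is real, so
Lemma~\ref{compact} applies to the closure of the monodromy group.\QED

The next argument combines this connection with the maximum principle. An idea
of the same kind appears in the flatness criterion of H\"oring and Peternell,
\cite{HP}.

\begin{prop}\label{mero}
If $D_\infty=\emptyset$, then $\ph$ extends meromorphically to $\CC^d$.
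\end{prop}

\Proof Extend the Hermitian norm of $\CC^d=E_{y_0}$ to a $\nabla^u$-parallel norm
on $E$. For $p\in C$, let $\psi_p$ be the exponential map of $Y$ at $p$, followed
by the projection to $X$. Let $\varrho(p)\le\infty$ be the radius of the largest
ball in $E_p$ to which $\psi_p$ extends meromorphically.

Nearby maps $\psi_p$ differ by affine isometries depending holomorphically on
$p$. Hence $\varrho$ is continuous. In a local $\nabla^u$-parallel frame,
$\{|v|<\varrho(p)\}$ is then the largest Hartogs domain with ball fibers to which
$(p,v)\mapsto\psi_p(v)$ extends meromorphically. By Levi's theorem, meromorphic
functions extend from a Hartogs figure to its hull, \cite{Siu}. Therefore
$-\log\varrho$ is subharmonic. Since $C$ is compact, $\varrho$ is constant.

Suppose that $\varrho=\varrho(y_0)$ is finite. This number does not depend on
$e$. Choose $z_0\in\CC^d$, with $|z_0|=\varrho$, across which $\ph=\psi_{y_0}$
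does not extend. Let $s$ be a local coordinate on $C$ at $y_0$, real on the real
points. In the chart $\ph$, the point $p(s)$ has position $se+O(s^2)$. The
$\nabla^u$-parallel frame is $1+sB+O(s^2)$, where $B$ is a real skew-symmetric
matrix. The map $\ph$ extends to the ball of radius $\varrho$ about $p(s)$ for
the parallel norm, so this ball does not contain $z_0$. Thus
$$
|z_0-s(e+Bz_0)|^2\ge|z_0|^2+O(|s|^2)
$$
for all small complex $s$. It follows that
$$
e\cdot\bar z_0+(Bz_0)\cdot\bar z_0=0\,.
$$
The second term is purely imaginary, so $e\cdot\operatorname{Re}z_0=0$. This
holds for every real $e$, and hence $z_0$ is purely imaginary. But then the
second term vanishes, so $e\cdot z_0=0$ for every $e$. This gives $z_0=0$, which
is absurd.\QED

\section{The mirrors}

In both cases $\ph$ is now meromorphic on $\CC^d$. Let $\Omega$ be the connected
open set where it is holomorphic and takes values in $X^\circ$. The square of the
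Jacobian of $\ph$ is $\det g\circ\ph$, so on $\Omega$ the map $\ph$ lifts locally
to flat charts of $Y$. Conversely, by continuation along paths, the projection to
$X$ of any flat chart of $Y$ is the composite of $\ph$ with an affine isometry of
$\CC^d$. If $G$ denotes the group of affine isometries preserving $\ph$, we
conclude that
\begin{equation}\label{quot}
X^\circ=\Omega/G\,.
\end{equation}
By Lemma~\ref{types}, the preimage of the walls in $\Omega$ consists of open
parts of non-isotropic hyperplanes, whose reflections belong to $G$. Let $\cM$ be
the family of these hyperplanes and $W\subset G$ the group generated by their
reflections. The family $\cM$ is stable under $G$ and under conjugation. It is
locally finite, being contained in the zero set of a nonzero meromorphic
function. We set $\gamma_M=\gamma_i$ when $M$ lies over $D_i$.

\begin{lemma}
The family $\cM$ is a mirror system.
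\end{lemma}

\Proof Mirrors with linearly independent normals have a common point, and only
finitely many mirrors pass through it. Their reflections therefore generate a
finite orbit of unit normals. For two mirrors, the product of the reflections
then has finite order on the span of the normals $n,n'$, which forces $n\cdot n'$
to be real. For any independent set, the reflections thus preserve the real span
of the normals, and act on it as a finite group. Comparison with an invariant
scalar product shows that the bilinear form is positive definite on this span.
Take a maximal independent set. Every other unit normal has real products with
its members, so all the unit normals lie in one real Euclidean space.

Split the normals into mutually orthogonal irreducible components. In a
component of rank at least three, two normals which are neither orthogonal nor
proportional belong to an irreducible finite system of rank three, that is, to
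$A_3$, $B_3$ or $H_3$. Only finitely many angles occur, so the component is
finite. For a component of rank two, let $W^+$ be the orientation-preserving part
of its reflection group. The commutator subgroup of $W^+$ is a discrete group of
translations. If it is nonzero, the linear part of $W^+$ acts on it faithfully
and isometrically, and so is finite. If it is zero, then $W^+$ is abelian and has
a unique fixed point. All the mirrors of the component pass through this point,
so again they are finite in number.

The linear part of $W$ is therefore finite. It is normalized by conjugation, so
it is real by Lemma~\ref{compact}.\QED

\begin{prop}
If $D_\infty=\emptyset$, case {\rm i)} of Theorem~\ref{main} holds.
\end{prop}

\Proof The covering $\Omega/W\to\Omega/G=X^\circ$ is unramified, and $X^\circ$ is
simply connected. Hence $G=W$. The translations in $W$ form a discrete subgroup
$\Lambda$ of finite index. The complete curves of Section~4 lift to compact
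curves in $\Omega/\Lambda$ through the origin, with arbitrary real tangent $e$. A
real linear functional vanishing on $\Lambda$ is harmonic on these curves, hence
constant. It thus vanishes on every line $\CC e$, and is zero. So
$A=\CC^d/\Lambda$ is compact.

Since $\ph$ is meromorphic and generically finite on $A$, this torus is an
abelian variety. A divisor of $A$ disjoint from $\Omega/\Lambda$ would miss all
the above curves. It would then be invariant under the subtori they generate,
which is impossible. Thus $\CC^d/W$ and $X$ are isomorphic in codimension one. An
ample divisor of $X$ corresponds to a big divisor on $A$, which is ample. The two
varieties therefore have the same ring of sections for an ample divisor, and are
isomorphic.

Each $n_M\cdot\Lambda$ is discrete, because $\cM$ is locally finite, so it is a
lattice in $\CC$. By \eqref{pole}, the difference between $V$ and the sum in
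\eqref{ell} is holomorphic on $A$, hence constant.\QED

From now on we assume that $D_\infty\ne\emptyset$, and number its components so
that $D_0$ is one of them. We lift $\xi$ to a derivation of $R$, and put
$\eta_j=(\xi t_j)/t_j\in\cE$ for $D_j\subset D_\infty$. The Riemannian volume
form is $dy/\sqrt{\det g}$, and $\xi$ is tangent to the walls by
Lemma~\ref{trap}. Hence $\De w+\frac12\sum m_j\eta_j$ has no poles on $X$, that
is,
\begin{equation}\label{div}
\De w=\operatorname{div}\xi=\text{const}-\tfrac12\sum_{D_j\subset D_\infty}m_j\eta_j\,.
\end{equation}
We shall use two classical facts. An entire quotient of entire functions of
exponential type has exponential type. If such a function has no zeros, it is the
exponential of an affine function.

\begin{prop}
The classes of parallel mirrors are as in case {\rm ii)} of Theorem~\ref{main},
and $V$ has the form \eqref{deg}, with $w$ as in Lemma~\ref{gauge}.
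\end{prop}

\Proof For each wall $D_i$, let $f_i=t_i^{d_0}/t_0^{d_i}\in\cE$. It vanishes to
order $2d_0$ on the mirrors over $D_i$. The constants $c_M$ of the mirrors with a
given normal form a discrete set, stable under the maps $c\mapsto2c'-c$. Their
differences cannot generate a group of rank two, since $\prod f_i$ has
exponential type. They therefore form a point or an arithmetic progression.

Let $\Theta_i$ be a finite product of affine functions and sines of affine
functions, having simple zeros exactly on the mirrors over $D_i$. Then
$s_i=f_i/\Theta_i^{2d_0}$ is entire of exponential type, without zeros in
$\Omega$. We claim that $s=\prod s_i$ has no zeros at all.

The action of $G$, and that of conjugation, change $s$ only by exponentials of
affine functions. Hence the tensor $\Hess\log s$ is $G$-invariant and real. By
\eqref{quot}, its trace and the trace of its square are holomorphic functions on
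$X^\circ$. They extend to $X\setminus D_\infty$, so both are entire on $\CC^d$.
The second one bounds $\Hess\log s$ locally on $\RR^d$, and therefore $s$ has no
real zeros. Thus $\log s$ is analytic on $\RR^d$ and has an entire Laplacian. Now
$\De$ is surjective on entire functions, and harmonic functions on $\RR^d$ extend
to entire functions. So $\log s$ is entire, which proves the claim.

Each $s_i$ is therefore the exponential of an affine function, and
$$
U_i:=\sum_{M\text{ over }D_i}\ell_M^{-2}=-\frac1{2d_0}\,\De\log f_i\,.
$$
By Lemma~\ref{types}, the right-hand side is a rational function on $X$ with no
pole along $D_\infty$. For the same reason, the function
$\omega_0=\sum c_i\log t_i$ has $\De\omega_0$ and $(\nabla\omega_0)^2$ regular
along $D_\infty$. Lemma~\ref{gauge} now shows that
$$
V-\sum_{\text{walls}}\gamma_iU_i-(\nabla w)^2-\De w-2\sum_{D_j\subset D_\infty}c_j\eta_j
$$
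has no poles on $X$, and so is constant.

Finally, $t_j^{d_0}/t_0^{d_j}$ is a unit of $\cE$ for $D_j\subset D_\infty$,
hence the exponential of an affine function. Applying $\xi$, we see that
$d_0\eta_j-d_j\eta_0$ is a derivative of $w$ in a constant direction. Together
with \eqref{div}, this expresses every $\eta_j$ as a linear combination of
$\De w$, the first derivatives of $w$, and $1$.\QED

\section{The external field}

It remains to prove \eqref{w}. We first find the exponentials, which come from
the components of $D_\infty$ of smallest multiplicity.

\begin{lemma}\label{cyl}
Let $D_j\subset D_\infty$ have $m_j=2$, and suppose that $\xi$ is not tangent to
$D_j$. Near a general point of $D_j$ there are flat coordinates $(x_1,x')$, with
$x_1$ multivalued, and a constant $\la_1\ne0$, such that $(e^{-\la_1x_1},x')$ are
holomorphic coordinates on $X$, the divisor is $e^{-\la_1x_1}=0$, and
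$w-e^{\la_1x_1}$ is holomorphic.
\end{lemma}

\Proof Since $\Ga(w,t_j)=\xi t_j$ does not vanish on $D_j$, Lemma~\ref{trap}
shows that $w$ has a pole there, of some order $k\ge1$. Take as coordinates
$\tau=w^{-1/k}$ and $d-1$ first integrals $y$ of $\xi$. Then
$$
\Ga(\tau,y)=0\,,\qquad\Ga(\tau,\tau)=-\tfrac1k\,\tau^{k+1}\,\xi\tau\,.
$$
As $m_j=2$, we get $k=1$, and the matrix $\Ga(y,y)$ is nondegenerate on $D_j$.
With $w=e^\rho$, the metric is $A^2d\rho^2+h$, where $A$ and the metric $h$ in
the variables $y$ are holomorphic and nondegenerate at $\tau=0$.

The limit metric $A_0(y)^2d\rho^2+h_0(y)$ at $\tau=0$ is flat. Hence $h_0$ is
flat and $A_0$ is an affine function for $h_0$. The equations $\Hess x=0$ for
flat coordinates form an integrable system with a logarithmic pole along
$\tau=0$. Its residue is, up to sign, the action of $\partial_\rho$ on the affine
functions of the limit metric. We solve it by the method of Frobenius.

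Suppose that $A_0$ is constant. The residue is nilpotent, so the limit
coordinates $A_0\rho$ and $x'$ extend to flat coordinates after adding
holomorphic terms of order $O(\tau)$. The lemma follows, with $\la_1=1/A_0$.

Suppose now that $A_0$ is not constant, and let $\kappa$ be the constant
$(\nabla A_0)^2$. Modulo functions holomorphic at $\tau=0$,
$$
\De\big(e^\rho A_0^{-2i}\big)=(1+4\kappa i^2)\,e^\rho A_0^{-2i-2}\,.
$$
By \eqref{finite}, it follows that $\kappa=-1/(4l^2)$ for some integer $l\ge1$.
Put $r=A_0/\sqrt\kappa$. The limit metric is then $du\,dv+(dx'')^2$, where
$u=re^{\rho/2l}$ and $v=re^{-\rho/2l}$. The residue is semisimple, with
eigenvalues $0$ and $\pm1/(2l)$. A resonance occurs only for $l=1$. It produces
no logarithm, since the monodromy is orthogonal and $O(2,\CC)$ has no nontrivial
unipotent elements.

The actual metric therefore has affine coordinates $u,v,x''$ with the same
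leading terms. Thus $(u^{-2l},uv,x'')$ are holomorphic coordinates on $X$, and
$$
w=u^{2l}(uv)^{-l}+\text{holomorphic}\,.
$$
However, $w$ is an entire function of $(u,v,x'')$. The coefficient of $u^{2l}$ in
the Laurent expansion of $w(u,b/u,x'')$ is then entire in $b$, so it cannot be
$b^{-l}$. This case is impossible.\QED

Transferred to $\CC^d$ by an isometry matching the flat chart with $\ph$, the
function $e^{\la_1x_1}$ becomes $c\,e^{\la\cdot x}$ with $\la^2\ne0$. Let $\cL$
be the set of all the exponentials obtained in this way. It is stable under $G$
and under conjugation.

\begin{lemma}\label{lead}
Let $c\,e^{\la\cdot x}\in\cL$.

{\rm i)} Every $f\in\cE$ is a Laurent polynomial in $e^{\la\cdot x}$, whose
coefficients are entire and constant along $\la$. The function
$w-c\,e^{\la\cdot x}$, and every other member of $\cL$, involve only nonpositive
powers.

{\rm ii)} Either $\la$ is real or $\la^2<0$.

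{\rm iii)} The set $\cL$ is finite, and the sum of any $G$-stable subset belongs
to $\cE$.
\end{lemma}

\Proof By Lemma~\ref{cyl}, $f$ has the period $2\pi i\la/\la^2$. As it has
exponential type, its Fourier series is finite. The assertion on
$w-c\,e^{\la\cdot x}$ is part of Lemma~\ref{cyl}. Any other member
$c'e^{\la'\cdot x}$ is a Fourier component of $w$, so it is obtained from $w$ by
applying a polynomial in $\partial_{\la'}$. It follows that
$\la\cdot\la'/\la^2$ is an integer not exceeding $1$, and equality would make the
two members equal. This proves i). Taking $\la'=\bar\la$ gives ii).

For iii), fix generators of $\cE$ and a large $N$. At a general point of $X$,
consider the tangent vectors $v$ with $v^2=\la^2$ such that the operator
$\prod_{|k|\le N}(\partial_v-k\la^2)$, formed in a flat chart, annihilates the
generators. This is an algebraic condition on the point and on $v$, and $\la$
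satisfies it. Each solution gives a period $2\pi iv/\la^2$ of $\ph$. The set of
solutions is therefore discrete, and hence finite. Since $\la^2$ is determined by
the divisor $D_j$, the set $\cL$ is finite. Moreover, $\partial_\la$ is an
algebraic multivalued vector field on $X$, so $c\,e^{\la\cdot x}$ is an algebraic
function. A $G$-invariant sum of such functions is algebraic and holomorphic on
$X^\circ$, and thus belongs to $\cE$.\QED

The key point is that exponential growth of $w$ forces the flow of $\xi$ to cross
one of these divisors.

\begin{lemma}\label{flow}
Let $\cL'\subset\cL$ be $G$-stable, and let $w'$ be $w$ minus the sum of $\cL'$.
Let $z_k\in\CC^d$ be points such that $N_k=w'(z_k)\to\infty$ and each member of
$\cL'$ is $o(N_k)$ at $z_k$. Assume that, locally uniformly on $\CC^d$,
$$
w'(z_k+z)/N_k\to F(z)=e^{\zeta\cdot z}\theta(z)\,,
$$
where $\zeta^2\ne0$, $\partial_\zeta\theta=0$, $\nabla\theta(0)=0$ and
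$\operatorname{Re}\big(\De\theta(0)/\zeta^2\big)\le0$. Then $\zeta^2=\la^2$ for
some member $c\,e^{\la\cdot x}$ of $\cL\setminus\cL'$.
\end{lemma}

\Proof Follow the trajectory of $\xi$ from $z_k$ for a time $\sigma/N_k$. For
small $\sigma$, after translation by $-z_k$, it converges to the trajectory of
$\nabla F$ from the origin. The latter lies on the line $\CC\zeta$, and along it
\begin{equation}\label{line}
F=\frac1{1-\zeta^2\sigma}\,,\qquad\De F=\big(\zeta^2+\De\theta(0)\big)F\,.
\end{equation}

Lift the trajectories to the affine cone over $X$. Since $\xi$ acts linearly on
each graded piece of $R$, a homogeneous element of $R$ satisfies along them a
fixed linear differential equation with constant coefficients. As a function of
$\sigma$, it therefore converges to a polynomial, after normalization and passage
to a subsequence. Let $T_j\ne0$ be the polynomial obtained from $t_j$, for
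$D_j\subset D_\infty$. Suppose that $f\in\cE$ and that $f(z_k+z)/N_k$ converges.
Writing $f$ as a quotient in $R$, we see that along the trajectory its limit is a
rational function of $\sigma$. Its denominator is a product of those $T_j$ for
which $f$ has a pole along $D_j$.

By \eqref{div}, $\De F=-\frac12\sum m_jT_j'/T_j$. Comparing residues with
\eqref{line} at $\sigma_0=1/\zeta^2$, we find
$$
1+\frac{\De\theta(0)}{\zeta^2}=\frac12\sum_jm_j\operatorname{ord}_{\sigma_0}T_j\,.
$$
Since $F$ has a pole at $\sigma_0$, some $T_j$ vanishes there, with $w'$ having a
pole along $D_j$. But all the $m_j$ are at least $2$, and the real part of the
left-hand side is at most $1$. Hence this $j$ is unique, $m_j=2$, and
$\De\theta(0)=0$.

As $T_j$ is not constant, $t_j$ is not an eigenvector of $\xi$, so $\xi$ is not
tangent to $D_j$. Lemma~\ref{cyl} gives a member $c\,e^{\la\cdot x}$ of $\cL$.
By Lemma~\ref{lead}, it is not in $\cL'$, and $(\De-\la^2)w'$ has no pole along
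$D_j$. The limit $(\zeta^2-\la^2)F$ of this function then has no pole at
$\sigma_0$, so $\zeta^2=\la^2$.\QED

Suitable points $z_k$ are found by maximizing the modulus against a weight, as in
the method of Wiman and Valiron.

\begin{lemma}\label{WV}
Let $u$ be a function of polynomial growth on $\RR^d$ whose Fourier transform has
compact support $S$. Let $0<\kappa<\max_S|\eta|$. There are points
$z_k=x_k+iy_k$ and a real vector $\eta$, with $|\eta|\ge\kappa$, such that
$u(z_k+z)/u(z_k)\to e^{i\eta\cdot z}$ locally uniformly, and
$$
|y_k|\to\infty\,,\qquad y_k/|y_k|\to-\eta/|\eta|\,,\qquad|u(z_k)|\ge e^{\kappa|y_k|}\,.
$$
\end{lemma}

\Proof By the Paley--Wiener--Schwartz theorem, there are $N$ and $K$ such that
$|u(z)|\le C(1+|z|^2)^Ne^{K|y|}$, and no such bound holds with $\kappa$ in place
of $K$. Let $z_\ep$ maximize
$$
\log|u(z)|-(N+1)\log(1+|z|^2)-\kappa|y|-\ep|y|^2\,.
$$
The maximum tends to infinity as $\ep\to0$. Hence $|y_\ep|\to\infty$, while
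$\ep|y_\ep|$ stays bounded. Along a subsequence, the gradient of the subtracted
weight at $z_\ep$ converges to a vector $-\eta$ in the $y$ variables, with
$|\eta|\ge\kappa$, and its second derivatives tend to zero near $z_\ep$. The
functions $u(z_\ep+z)/u(z_\ep)$ thus form a normal family, and every limit is
bounded by $|e^{i\eta\cdot z}|$. Liouville's theorem concludes the proof.\QED

By \eqref{finite}, each element of $\cE$ solves an elliptic equation
$P(\De)f=0$. For the solutions of a fixed such equation, local $L^2$ bounds on
$\RR^d$ imply local bounds on all derivatives, and local bounds on $\CC^d$. We
use these standard estimates freely below.

\begin{prop}
The function $w$ has the form \eqref{w}.
\end{prop}

\Proof {\em Step 1.} Let $\cL'$ consist of the members of $\cL$ with $\la$ real.
It is $G$-stable by Lemma~\ref{lead}~ii). Let $w_1$ be $w$ minus its sum. We
claim that $w_1$ has polynomial growth on $\RR^d$.

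The spherical mean of $w_1^2$ solves a radial equation $P(\De)f=0$. It is thus a
finite combination of Bessel functions and their derivatives with respect to the
spectral parameter. Either it has polynomial growth, and then so does $w_1$, or
it grows exponentially along a sequence of radii. In the second case, choose
$\kappa>0$ so that $w_1e^{-\kappa|x|}$ is unbounded. Let $x_\ep\in\RR^d$ maximize
$\log|w_1(x)|-\kappa|x|-\ep|x|^2$. As in Lemma~\ref{WV}, along a subsequence we
have $|x_\ep|\to\infty$, $|w_1(x_\ep)|\ge e^{\kappa|x_\ep|}$, and
$$
\frac{x_\ep}{|x_\ep|}\to n\,,\qquad
\frac{w_1(x_\ep+z)}{w_1(x_\ep)}\to F(z)=e^{\kappa'n\cdot z}\theta(z)\,.
$$
Here $\kappa'\ge\kappa$, and $\theta$ is real on $\RR^d$, with
$|\theta|\le1=\theta(0)$.

For a member $c\,e^{\la\cdot x}$ of $\cL'$, the function $F$ involves only
nonpositive powers of $e^{\la\cdot x}$. Restricting $F$ to the line $\RR\la$, we
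obtain $n\cdot\la\le0$. So this member is $e^{o(|x_\ep|)}$ at most, and is
negligible at $x_\ep$.

If $\partial_n\theta=0$, Lemma~\ref{flow} applies with $\zeta=\kappa'n$, because
$\theta$ has a maximum at the origin. It gives a member of $\cL\setminus\cL'$
with $\la^2>0$, contrary to Lemma~\ref{lead}~ii).

If $\partial_n\theta\ne0$, note that $\theta$ is a bounded solution of an
elliptic equation with constant coefficients. Its Fourier support lies in the
compact set $Z$ of real zeros of the symbol, and is not contained in $n^\perp$.
Apply Lemma~\ref{WV} to $\theta$, after a linear change of variables that
stretches the frequencies in the direction $n$ by a large factor. The limiting
frequency $\eta$ also lies in $Z$, so for a large enough factor it satisfies
$\eta\cdot n\ne0$. Add the resulting points to $x_\ep$, letting $\ep$ tend to
zero fast enough. The hypotheses of Lemma~\ref{flow} then hold with
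$\zeta=\kappa'n+i\eta$ and a constant amplitude. But $\zeta^2$ is not real, which
again contradicts Lemma~\ref{lead}~ii). The claim is proved.

{\em Step 2.} The remaining members of $\cL$ are obtained from $w_1$ by applying
differential operators with constant coefficients. They therefore have
polynomial growth, so their exponents are purely imaginary. Let $p\in\cE$ be $w$
minus the sum of all of $\cL$. It has polynomial growth and compact Fourier
support. By Lemma~\ref{lead}~i), it is constant along the real exponents.

Suppose that $p$ is not a polynomial, and apply Lemma~\ref{WV} to it. We may
translate the $x_k$ so that they are orthogonal to the real exponents. The
members of $\cL'$ are then bounded at $z_k$. For an imaginary exponent
$\la=i\beta$, the limit $e^{i\eta\cdot z}$ involves only nonpositive powers of
$e^{\la\cdot z}$, so $\eta\cdot\beta\le0$. Hence
$|e^{\la\cdot z_k}|=e^{-\beta\cdot y_k}\le e^{o(|y_k|)}$. Lemma~\ref{flow} now
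applies with all of $\cL$ removed and $\zeta=i\eta$. Its conclusion is absurd, so
$p$ is a polynomial. By Lemma~\ref{lead}~i), it is constant along every exponent.

For distinct exponents, $\la\cdot\la'/\la^2$ and $\la\cdot\la'/\la'^2$ are
nonpositive integers. If one exponent is real and the other imaginary, both
numbers vanish. Otherwise their product is at most $1$, by the Cauchy--Schwarz
inequality. Thus $\la\cdot\la'=0$ or $\la'=-\la$. This gives \eqref{w}, apart
from the bound on $m=\deg p$.

{\em Step 3.} Assume that $m\ge3$, and let $p_m$ be the leading form of $p$.
Changing the signs of $p$ and $\xi$ if necessary, we may suppose that $p_m$ has a
positive maximum on the unit sphere. Along the flow of $\xi$, with time $s$, the
variables of $p$ follow $\nabla p$. Let $r$ be their norm, and put
$\beta=p_m/r^m$ and $d\sigma=r^{m-2}ds$. Then
$$
\frac{d\log r}{d\sigma}=m\beta+O(1/r)\,,\qquad\frac{d\beta}{d\sigma}\ge-C/r\,.
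$$
A trajectory starting far out in the direction of the maximum therefore keeps
$\beta$ bounded below by a positive constant, and escapes to infinity at a finite
time $s_0$. We can make $s_0$ so small that the other variables remain finite.
Along this trajectory $p\asymp r^m$ and $dp/ds=(\nabla p)^2\asymp r^{2m-2}$,
whence
$$
p\asymp(s_0-s)^{-m/(m-2)}\,.
$$
On the other hand, $p$ is a rational function on $X$, and the flow of $\xi$ on
$X$ is holomorphic for all $s$. So $p$ is meromorphic in $s$, and $m/(m-2)$ is an
integer. Thus $m=3$ or $m=4$.\QED

This completes the proof of Theorem~\ref{main}. Table~1 shows how the known
families fit into it. Both cases occur, as do the exponential terms, and the
bound on the degree of $p$ is attained.

\begin{table}[h]
\caption{Some QES potentials and their data in Theorem~\ref{main}.}
\begin{center}\small
\begin{tabular}{c|l|l|l}
Case & Mirrors & $w$ & References\\
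\hline\hline
i) & elliptic $A_2$, $G_2$ & -- & \cite{SoT}\\
i) & elliptic $BC_d$ & -- & \cite{GGR01}, \cite{Tak}\\
\hline
ii) & rational or trigonometric $A_d$ & $\alpha x^2$ or $0$ & \cite{RT}\\
ii) & rational $A_d$ & $\alpha(x^2)^2+\beta x^2$ & \cite{MRT}\\
ii) & rational $B_d$ & $\sum(\alpha x_i^4+\beta x_i^2)$ & \cite{HS}\\
ii) & trigonometric or hyperbolic & $\sum(Ae^{\la x_i}+Be^{-\la x_i})$ &
\cite{GGR00}, \cite{Tan}
\end{tabular}
\end{center}
\end{table}

\noindent{\em Remark.} Theorem~\ref{main} gives the necessary form of the
potential; we do not claim that every choice of $\cM$, $w$ and the constants is
QES. Spaces of polynomials with several independent degree bounds, which
correspond to products such as $\PP^1\times\PP^1$, are not covered. The
continuation of $\ph$ and the construction of $\cM$ use only the symbol $g$. They
therefore apply unchanged to matrix-valued QES operators with scalar symbol, the
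several-variable analogues of the spin models that motivate \cite{FGR}. The
matrix potentials themselves are not determined here.

\end{document}
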